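\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\calF{\mathcal F}
\newcommand\calT{\mathcal T}
\newcommand\blank{\,\cdot\,}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Var{\operatorname{Var}}

\begin{document}

\title{A short proof of height function localisation on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B41; secondary 60K35}
\keywords{Graph homomorphisms, trees, localisation, duplicate variables}

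\begin{abstract}
Lammers and Toninelli proved that random graph homomorphisms from a tree of
minimum degree at least three to $\Z$ are uniformly localised: every gradient
Gibbs measure comes from a Gibbs measure, and the height variance in every
extremal Gibbs measure is at most a universal constant. We give a short proof,
with the constant $4$. Given the sum of two independent samples, half their
difference is a uniform homomorphism with \emph{zero} boundary values, on the
tree with some edges contracted. The variance bound then follows from one
linear inequality, which propagates from the boundary to the root. Neither
log-concavity nor height offset variables are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Height functions and localisation}

A graph homomorphism to $\Z$ gives each vertex of a graph an integer height,
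so that the heights of adjacent vertices are one apart. To make it random, fix
the heights outside a finite set $\Lambda$ and choose uniformly among the ways
to fill in $\Lambda$. The basic question is whether the fluctuations at a
given vertex stay bounded as $\Lambda$ grows. If they do, one speaks of
\emph{localisation}.

On the line the model is a random walk bridge, and the fluctuations are
typically unbounded. For trees of minimum degree at least three, Lammers and
Toninelli~\cite{LT} proved a variance bound that depends neither on the tree,
nor on $\Lambda$, nor on the boundary heights. From it they derived their
uniform localisation theorem for Gibbs measures, stated below as
Theorem~\ref{thm:loc}. This article gives a simpler proof of that theorem. We
do not discuss the second model of~\cite{LT}, that of monotone functions.

\subsection{Height functions on trees: restoring the sign symmetry}

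With zero boundary values, the law of each height is symmetric about zero. One
can then prove, by induction along the tree, that this law decays away from
zero. With general boundary values there is no symmetry and no known centre.
The proof in~\cite{LT} therefore propagates strong log-concavity, a quadratic
inequality which makes no reference to a centre.

We restore the symmetry instead. Take two independent samples $h$ and $h'$
with the same boundary values, and put
\[
    s:=\tfrac12(h+h'),\qquad g:=\tfrac12(h-h').
\]
Along each edge, one of these two functions changes by $\pm1$ and the other
stays constant. Given $s$, the function $g$ is therefore a uniform
homomorphism with zero boundary values on the tree obtained by contracting the
edges along which $s$ changes. The original boundary heights only influence
which edges are contracted, and the induction works for any such set of edges.
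It shows that the conditional law $p$ of $g(x)$ at a vertex $x$ satisfies
\[
    (k^2-1)\,p(k)\le p(k-2)\qquad\text{for all }k\ge2.
\]
Summing over $k$ gives $\E[g(x)^2]\le2$, that is, $\Var[h(x)]\le4$.

The same bound says that resampling a configuration in a finite set, however
large, moves $h(x)$ by a bounded amount in mean square. This gives tightness,
which is enough to lift a gradient Gibbs measure to a Gibbs measure.

\subsection{Relations to previous works}

Localisation on regular trees with zero boundary values is due to Benjamini,
H\"aggstr\"om, and Mossel~\cite{BHM} for homomorphisms, and to Peled, Samotij,
and Yehudayoff~\cite{PSY} for Lipschitz functions; see also~\cite{BKRS}. The
idea of using the sign symmetry to bound ratios of probabilities inductively
comes from these works. Lemma~\ref{lem:steep} is a version of it, with
coefficients chosen so that the second moment can be read off.

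The proof in~\cite{LT} has two halves. The first controls how much strong
log-concavity is lost in a convolution and regained in a product, and converts
the outcome into a variance bound by a Gaussian estimate around the mode.
Heller and Spinka~\cite{HS} recently refined this half so that it tracks the
effective resistance. They show that the model with zero boundary values is
localised exactly on the transient trees, and note that their localisation
argument allows other boundary values~\cite[Remark~2.12]{HS}. The second half
constructs a \emph{height offset variable}, in the sense of
Sheffield~\cite{She}, as the limit of an $L^2$-bounded martingale, and uses it
to pin the gradient measure at infinity. Henning and K\"ulske~\cite{HK} study
such variables on trees in more detail. The proof below replaces both halves.
It does not recover their by-products, namely strong log-concavity and the
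resistance bounds of~\cite{HS}, which are not part of the theorem.

Passing to the sum and difference of two copies is a classical device for
correlation inequalities~\cite{Gin}. The symmetry of the difference given the
sum is the basis of the rotation trick of Brascamp and Lieb~\cite{BL}; see
\cite[Section~7]{CLR} for a recent application to variance bounds. For height
functions, sum-preserving operations on two copies appear in Sheffield's
cluster swapping~\cite[Chapter~8]{She}, which is applied to homomorphisms
in~\cite{CPST}. Our contribution is to notice that conditioning on the sum
brings arbitrary boundary conditions on a tree within reach of the elementary
zero-boundary induction. The limiting arguments at the end are standard tools
for Gibbs measures~\cite[Chapters~4 and~7]{Geo}, and we write them out.

\section{Definitions and main result}

Throughout, $T=(V,E)$ is a locally finite tree in which every vertex has
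degree at least three. (Remark~\ref{rem:degree} allows countably infinite
degrees.) The letter $\Lambda$ always denotes a finite subset of $V$. The
following definitions are those of~\cite{LT}.

\begin{definition}[Uniform graph homomorphisms]
    Let $\Hom$ be the set of $h\in\Z^V$ with $|h(y)-h(z)|=1$ for all
    $yz\in E$. For $b\in\Hom$, let $\gamma_\Lambda(\blank,b)$ be the uniform
    law on the finitely many $h\in\Hom$ that agree with $b$ outside $\Lambda$.
    We write
    \[
        \gamma_\Lambda f(b):=\int f(h)\,\gamma_\Lambda(dh,b),
        \qquad
        \mu\gamma_\Lambda:=\int\gamma_\Lambda(\blank,b)\,\mu(db).
    \]
\end{definition}

A conditioned uniform law is uniform, so
$\gamma_{\Lambda'}\gamma_\Lambda=\gamma_{\Lambda'}$ whenever
$\Lambda\subset\Lambda'$.

\begin{definition}[Gibbs measures]
    Let $\calF$ be the product sigma-algebra on $\Z^V$, let $\calT_\Lambda$ be
    generated by the heights outside $\Lambda$, and let
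    $\calT:=\bigcap_\Lambda\calT_\Lambda$. A probability measure $\mu$ on
    $\calF$ is a \emph{Gibbs measure} if $\mu(\Hom)=1$ and
    $\mu\gamma_\Lambda=\mu$ for all $\Lambda$. It is \emph{extremal} if every
    event in $\calT$ has probability zero or one.
\end{definition}

\begin{definition}[Gradient Gibbs measures]
    Let $\calF^\nabla\subset\calF$ be generated by the differences
    $h(y)-h(z)$. A probability measure $\mu$ on $\calF^\nabla$ is a
    \emph{gradient Gibbs measure} if $\mu(\Hom)=1$ and $\mu\gamma_\Lambda=\mu$
    for all $\Lambda$.
\end{definition}

The $\calF^\nabla$-measurable functions are the $\calF$-measurable functions
that are unchanged when a constant is added to $h$. Each $\gamma_\Lambda$
preserves this class, so the last definition makes sense.

\begin{theorem}[Uniform localisation, {\cite[Theorem~2.6]{LT}}]
    \label{thm:loc}
    The following hold on $T$.
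    \begin{enumerate}
        \item For every gradient Gibbs measure $\mu$ there is a Gibbs measure
        $\nu$ with $\nu|_{\calF^\nabla}=\mu$.
        \item For every extremal Gibbs measure $\mu$ and every $x\in V$,
        \[
            \Var_\mu[h(x)]\le4.
        \]
    \end{enumerate}
\end{theorem}

In~\cite{LT} the constant is universal but unspecified. The bound $4$ also
holds in every measure $\gamma_\Lambda(\blank,b)$, by Lemma~\ref{lem:two}.

\section{Uniform localisation via two copies}

\begin{definition}
    A function $Z:\Z\to[0,\infty)$ is \emph{steep} if it is even and
    \[
        (k^2-1)\,Z(k)\le Z(k-2)\qquad\text{for all }k\ge2.
    \]
\end{definition}

\begin{lemma}
    \label{lem:steep}
    Let $Z_1,\dots,Z_d$ be steep, where $d\ge2$. For each $i$, let $W_i$ be
    either $Z_i$ or the function $k\mapsto Z_i(k-1)+Z_i(k+1)$. Then the
    product $W_1\cdots W_d$ is steep.
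\end{lemma}

\begin{proof}
    The product is even. As it has at least two factors, it is enough to check
    that each factor $W$, built from a steep function $Z$, satisfies
    \[
        \sqrt{k^2-1}\;W(k)\le W(k-2)\qquad\text{for all }k\ge2.
    \]
    This is clear if $W=Z$, so let $W(k)=Z(k-1)+Z(k+1)$. For $k\ge3$ we have
    $(k\pm1)^2-1\ge k$, and steepness at $k\pm1$ gives
    \[
        k\,W(k)\le Z(k-3)+Z(k-1)=W(k-2).
    \]
    For $k=2$ we use $8Z(3)\le Z(1)=Z(-1)$ to get
    \[
        W(2)=Z(1)+Z(3)\le\tfrac98Z(1)=\tfrac9{16}W(0),
    \]
    which suffices because $16/9>\sqrt3$.
\end{proof}

\begin{lemma}
    \label{lem:two}
    Let $h$ and $h'$ be independent samples from $\gamma_\Lambda(\blank,b)$,
    for any $\Lambda$ and $b\in\Hom$. Then every $x\in V$ satisfies
    \[
        2\Var[h(x)]=\E\big[(h(x)-h'(x))^2\big]\le8.
    \]
\end{lemma}

\begin{proof}
    The two homomorphisms agree outside $\Lambda$, so they have the same
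    parity everywhere. Thus $s:=(h+h')/2$ and $g:=(h-h')/2$ are
    integer-valued. Condition on $s$. It equals $b$ outside $\Lambda$, and its
    increments along edges lie in $\{0,\pm1\}$. Call an edge \emph{rigid} if
    the increment of $s$ along it is nonzero. The functions $s+g$ and $s-g$
    both lie in $\Hom$ and agree with $b$ outside $\Lambda$ if and only if
    \begin{equation}
        \label{eq:constraints}
        g=0\text{ outside }\Lambda,
        \qquad
        |g(y)-g(z)|=
        \begin{cases}
            0&\text{on rigid edges }yz,\\
            1&\text{on all other edges }yz.
        \end{cases}
    \end{equation}
    Since the pair $(h,h')$ is uniform, the conditional law of $g$ is uniform
    on the solutions of~\eqref{eq:constraints}.

    Root the tree at $x$, so that every vertex has at least two children. Let
    $Z_y(k)$ be the number of solutions of~\eqref{eq:constraints} with
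    $g(y)=k$ on the subtree formed by $y$ and its descendants. This number is
    finite. If $y\notin\Lambda$, then $Z_y(k)=0$ for $k\ne0$, so $Z_y$ is
    steep. If $y\in\Lambda$, then counting separately in each branch gives
    \begin{equation}
        \label{eq:recursion}
        Z_y=\prod_{z\text{ child of }y}W_z,
        \qquad
        W_z(k):=
        \begin{cases}
            Z_z(k)&\text{if $yz$ is rigid},\\
            Z_z(k-1)+Z_z(k+1)&\text{otherwise}.
        \end{cases}
    \end{equation}
    Applying Lemma~\ref{lem:steep} at the vertices of $\Lambda$, in order of
    decreasing distance from $x$, shows that every $Z_y$ is steep.

    The conditional law $p$ of $g(x)$ is proportional to $Z_x$, so it is steep
    too. Hence
    \[
        \E[g(x)^2\mid s]-1
        =-p(0)+2\sum_{k\ge2}(k^2-1)\,p(k)
        \le-p(0)+2\sum_{k\ge0}p(k)
        =1.
    \]
    Average over $s$ and use $h(x)-h'(x)=2g(x)$.
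\end{proof}

It remains to pass to infinite volume. A function on $\Z^V$ is called
\emph{local} if it is bounded and depends on finitely many heights.

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
    Fix $x\in V$ and finite sets $\Lambda_n\uparrow V$, and write
    $\gamma_n:=\gamma_{\Lambda_n}$.

    \emph{Part (1).} Let $\mu_0$ be the law of $h-h(x)$ under $\mu$. This is a
    measure on $\calF$ which restricts to $\mu$ on $\calF^\nabla$. Put
    $\nu_n:=\mu_0\gamma_n$. Then
    \begin{equation}
        \label{eq:approx}
        \nu_n|_{\calF^\nabla}=\mu\gamma_n=\mu,
        \qquad
        \nu_n\gamma_\Lambda=\nu_n\quad\text{for }\Lambda\subset\Lambda_n.
    \end{equation}
    The function $F_n(b):=\int(h(x)-b(x))^2\,\gamma_n(dh,b)$ is
    $\calF^\nabla$-measurable. We have $\gamma_n(\blank,h')=\gamma_n(\blank,b)$
    for every $h'$ in the support of $\gamma_n(\blank,b)$, so
    Lemma~\ref{lem:two} says that $\gamma_nF_n\le8$. As $\mu_0$ pins the
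    height at $x$ to zero,
    \[
        \nu_n\big(h(x)^2\big)=\mu_0(F_n)=\mu(F_n)=\mu(\gamma_nF_n)\le8.
    \]
    Since $|h(y)-h(x)|$ is at most the distance from $x$ to $y$, each height
    $h(y)$ is tight under $(\nu_n)_n$. By a diagonal argument and Kolmogorov's
    extension theorem, there is a probability measure $\nu$ on $\calF$ such
    that, along a subsequence, $\nu_n(f)\to\nu(f)$ for all local $f$.

    Both identities in~\eqref{eq:approx} pass to the limit. For the first, the
    events depending on finitely many height differences form an algebra which
    generates $\calF^\nabla$. Thus $\nu|_{\calF^\nabla}=\mu$, and in
    particular $\nu(\Hom)=1$. For the second, if $f$ is local, then
    $\gamma_\Lambda f$ agrees on $\Hom$ with a local function, because
    $\Lambda$ has finitely many neighbours. Thus
    $\nu(\gamma_\Lambda f)=\nu(f)$ for all $\Lambda$ and all local $f$, and
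    $\nu$ is a Gibbs measure.

    \emph{Part (2).} Let $q(k):=\mu(h(x)=k)$ and
    $q_n(k,b):=\gamma_n(\{h(x)=k\},b)$. The Gibbs property means that
    $q_n(k,\blank)$ is a version of $\mu(h(x)=k\mid\calT_{\Lambda_n})$.
    Conditional probabilities along a decreasing sequence of sigma-algebras
    converge almost surely to the conditional probability given their
    intersection (L\'evy's downward theorem). Here the intersection is
    $\calT$, which is trivial. So there is some $b\in\Hom$ with
    $q_n(k,b)\to q(k)$ for all $k$. By Fatou's lemma and Lemma~\ref{lem:two},
    \[
        \sum_{j,k}(j-k)^2q(j)q(k)
        \le\liminf_{n\to\infty}\sum_{j,k}(j-k)^2q_n(j,b)\,q_n(k,b)
        \le8.
    \]
    In particular $q$ has a finite second moment, and the left side equals
    $2\Var_\mu[h(x)]$.
\end{proof}

\begin{remark}[Infinite degrees]
    \label{rem:degree}
    Local finiteness is implicit in~\cite{LT}, where balls serve as finite
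    volumes, but it is enough that $V$ be countable. All but finitely many
    factors in~\eqref{eq:recursion} take values in $\{0,1\}$, and the proof of
    Lemma~\ref{lem:steep} applies to such products. The only other change is
    that $\gamma_\Lambda f$ need not be local in Part~(1). However, on
    $\{|h(x)|\le K\}$ the measures $\nu_n$ and $\nu$, which all restrict to
    $\mu$, are dominated by one finite measure $m_K$: the sum of the shifts of
    $\mu_0$ by the constants $-K,\dots,K$. They give mass at most $8/K^2$ to
    the complement. Local functions are dense in $L^1(m_K)$, so the
    convergence $\nu_n(f)\to\nu(f)$ extends to all bounded measurable $f$.
\end{remark}

\end{document}
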